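# Optimal targets and iteration of weighted Hardy operators: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Hf(x)=u(x)\int_{\nu(x)}^L fv$. For $u\equiv1$, under two averaging conditions and a quasiconcavity condition, Mihula proved that a rearrangement-invariant space $X$ is an optimal target of $H$ if and only if $\|Hf\|_X\lesssim\|Hf^*\|_X$. We characterize optimal targets without these four hypotheses, and we determine exactly the weights for which his equivalence is true. For those weights we also obtain the interpolation characterization, including on the half-line. Finally, we give a necessary and sufficient condition for the sharp iteration principle and answer Mihula's question on iterated optimal domains.

## 1. Introduction

### Setting

Let $I=(0,L)$ with $0<L\le\infty$, and fix $t_0\in I$. Rearrangement-invariant (r.i.) spaces on $I$ are understood as in [1], so they have the Fatou property. Let $\mathcal D$ be the cone of nonincreasing functions $I\to[0,\infty)$. For $f\geq0$ put
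$$Pf(t)=\frac1t\int_0^tf,\qquad f^{**}=Pf^*,\qquad \overline f(t)=\sup_{t\le s<L}f(s).$$
We write $f\prec g$ if $f^{**}\le g^{**}$, and $f\sim g$ if $f^*=g^*$.

A function $a$ is *averaging* if $Pa\lesssim a$, *doubling* if $a(t)\lesssim a(t/2)$, and *almost increasing* if $a(s)\lesssim a(t)$ for $s\le t$. *Almost decreasing* is defined similarly. For nonzero $a\in\mathcal D$ integrable near $0$, $\Lambda_a$ is the Lorentz space with norm $\int f^*a$.

Let $u,v$ be positive and nonincreasing, with $U(t)=\int_0^tu$ and $V(t)=\int_0^tv$. Let $\nu$ be an increasing bijection of $I$ and let $\mu=\nu^{-1}$. Define
$$Hf(x)=u(x)\int_{\nu(x)}^Lfv,\qquad Gg(t)=\int_0^{\mu(t)}gu,\qquad Rg=v\,Gg,$$
$$A=G1,\qquad w=R1=vA,\qquad W=Pw.$$
Except in the results on iteration, we assume
$$\begin{gathered}A(t)\le DA(t/2),\qquad v(0+)=\infty,\qquad w\text{ is integrable near }0,\\ u(L-),\,v(L-)>0\ \text{ if }L<\infty.\end{gathered}\tag{1}$$
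These conditions follow from the hypotheses of Mihula's theorem quoted below. Without the integrability of $w$, the operator $H$ acts between no r.i. spaces.

The *optimal target* of an r.i. space $Z$ is the smallest r.i. space into which $H$ maps $Z$. The optimal domain of $X$, if it exists, has the norm $\varrho_X(f)=\sup_{h\sim f}\|Hh\|_X$. We study two properties of an r.i. space $X$.

- **(O)** $X$ is the optimal target of some r.i. space.
- **(S)** $H\chi_{(0,t_0)}\in X$, and $\varrho_X(f)\approx\|Hf^*\|_X$ for all $f\ge0$.

### Previously known results

For power weights, the links between optimality, supremum operators and interpolation were found by Kerman and Pick [7, 8]; see also [5]. The most general theorem known to us is Mihula's [11, Theorem 3.23]. It assumes that

- $u\equiv1$ and $\mu$ is doubling;
- $1/v(t)=\int_0^{\mu(t)}\xi$, where both $v$ and $\xi$ are averaging;
- $(1/\xi)\circ\mu$ is equivalent to a quasiconcave function.

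It states that (O), (S) and the boundedness on $X'$ of
$$T_{1/\xi}\,g(t)=\xi(t)\operatorname*{ess\,sup}_{s\ge t}g^*(s)/\xi(s)$$
are equivalent. If $L<\infty$, they are also equivalent to $X\in\operatorname{Int}(\Lambda_\xi,L^\infty)$.

Kubíček [9, Theorem 1.2] later characterized optimal targets and domains for $u\equiv1$, $\nu=\mathrm{id}$, $L=1$ and $1/v$ quasiconcave. His hypotheses include that $v$ is averaging, which excludes the Copson weight $1/t$ and the Gaussian weight. Martín [10] treats the related interpolation problem on the domain side, also under Hardy-type conditions on the weight. Soria and Tradacete [13] construct optimal ranges for a class of operators containing the Hardy and Copson operators.

For iteration, Cianchi, Pick and Slavíková [4, Theorem 9.5] treat powers of a single operator with $u\equiv1$ and $\nu=\mathrm{id}$. Mihula gives sufficient conditions for two different operators $R$ [11, Theorem 3.26]. For two operators $H$ he assumes that a supremum operator is bounded on $X'$ [11, Proposition 3.28]. He asks whether the conclusion is, or can be, valid without that assumption [11, Remark 3.29].

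### New results on optimal targets

In the following properties $g,k,k_j\in\mathcal D$, and $C$ is independent of these functions and of $n$.

- **(KΣ)** If $(Rg)^{**}\le\sum_{j=1}^n(Rk_j)^{**}$, then $\|g\|_{X'}\le C\sum_{j=1}^n\|k_j\|_{X'}$.
- **(K)** If $Rg\prec Rk$, then $\|g\|_{X'}\le C\|k\|_{X'}$.
- **(M)** If $PRg\le PRk$, then $\|g\|_{X'}\le C\|k\|_{X'}$.

Put $J_0=(0,t_0]$ and $J_1=[t_0,L)$. Call $H$ **tame** if, on each $J_i$, the function $W$ is almost increasing or almost decreasing. This does not depend on $t_0$.

For tame $H$, call $J_i$ *falling* if $W$ is almost decreasing there, and *rising* otherwise. Set $\sigma=w$ on falling intervals and $\sigma=w(t_0)$ on rising ones. Fix a positive $\theta\in\mathcal D$ with $R\theta\approx\sigma$; Lemma 8 shows that one exists. Put $\Theta=G\theta$.

For $g\in\mathcal D$, let $\phi$ be the least concave function with $\phi\circ\Theta\ge Gg$, and set
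$$Tg(x)=\theta(x)\,\phi'\Big(\int_0^x\theta u\Big).$$
If there is no finite concave majorant, set $Tg=\infty$. Thus $Tg/\theta$ is the level function [6, 12] of $g/\theta$ with respect to $\theta u\,dx$.

- **(T)** $\|Tg\|_{X'}\le C\|g\|_{X'}$ for all $g\in\mathcal D$.

**Theorem 1.** *Assume (1), and let $X$ be an r.i. space.*

*(a) (O) is equivalent to (KΣ). Moreover, (O) implies (M), and (M) together with (S) implies (O).*

*(b) If $H$ is tame, then*
$$\mathrm{(O)}\iff\mathrm{(K)}\iff\mathrm{(M)}\ \&\ \mathrm{(T)}\iff\mathrm{(M)}\ \&\ \mathrm{(S)}.$$

The following condition is strictly weaker than $v$ being averaging:
$$A(t)V(t)\lesssim\int_0^tw\qquad(t\in I).\tag{2}$$

**Theorem 2.** *Assume (1) and (2), and let $H$ be tame.*

*(a) (O) holds if and only if (T) holds and $X'\in\operatorname{Int}(\Lambda_u,L^\infty)$.*

*(b) If $u\approx1$, then, for finite or infinite $L$,*
$$\mathrm{(O)}\iff\mathrm{(S)}\iff\mathrm{(T)}\iff X\in\operatorname{Int}(\Lambda_\theta,L^\infty).$$

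Under Mihula's hypotheses, $W\approx w$ is almost increasing, (2) holds, and one can take $\theta\approx\xi$. So Theorem 2(b) extends his theorem, with $T$ in place of $T_{1/\xi}$. Section 8 shows that $T_{1/\xi}$ cannot be kept in this generality. The next theorem shows that the remaining hypotheses are exact.

**Theorem 3.** *Assume (1).*

*(a) (O) implies (S) for every $X$ if and only if $H$ is tame.*

*(b) (O) is equivalent to (S) for every $X$ if and only if $H$ is tame, (2) holds, and $u\approx1$.*

### New results on iteration

Consider two triples $(u_i,v_i,\nu_i)$, with the corresponding $H_i,R_i,G_i,A_i,w_i,\mu_i$. In place of (1), assume that

- $u_1,v_1,u_2$ are positive and nonincreasing;
- $A_1$ is finite and doubling, and $u_2$ is averaging.

The positive measurable weight $v_2$ and the increasing bijection $\nu_2$ are arbitrary. For $b\in I$ put
$$F_b=v_1\min\{A_1,A_1(b)\},\qquad \Omega_b(t)=w_2(t)\sup_{\mu_2(t)\le s\le b}w_1(s),$$
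where an empty supremum is $0$.

**Theorem 4.** *The following are equivalent, with constants independent of $X,f,g,b$.*

*(i) $\|R_2((R_1g)^*)\|_X\approx\|R_2R_1g\|_X$ for all r.i. spaces $X$ and all $g\in\mathcal D$.*

*(ii) $\displaystyle\sup_{k\sim f}\ \sup_{h\sim H_2k}\|H_1h\|_X\approx\sup_{k\sim f}\|H_1H_2k\|_X$ for all r.i. spaces $X$ and all $f\ge0$.*

*(iii) $\Omega_b\prec C\,R_2F_b$ for all $b\in I$.*

In [11] the product $u_2v_1$ is assumed to be averaging. This forces $u_2$ to be averaging, and it makes each composition equivalent to a single operator of the same type. Statements (i) and (ii) are then the two iteration principles of [11]. Theorem 4 shows that they are equivalent to each other, and it also covers compositions that produce kernels.

**Corollary 5.**

*(a) Let $\mu_2$ be doubling, and let $v_2$ be nonincreasing or a power. Then (i) and (ii) hold if $w_2$ is almost increasing, or $w_1$ is almost decreasing, or $w_2\approx w_1\circ\mu_2$.*

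*(b) Let $L\in\{1,\infty\}$, $\mu_i=t^{\alpha_i}$, $u_i=t^{\beta_i-1}$ and $v_i=t^{\gamma_i-1}$, with all parameters positive and $\beta_1,\beta_2,\gamma_1\le1$. Then (i) and (ii) hold if and only if*
$$\alpha_1\beta_1+\gamma_1\le1\quad\text{or}\quad\alpha_2\beta_2+\gamma_2\ge1.$$

*(c) The inequality asked about in [11, Remark 3.29] is false in general. It can, however, hold when the supremum operator is unbounded.*

## 2. Preliminaries

We use the Hardy–Littlewood inequality, Hardy's lemma and the Hardy–Littlewood–Pólya (HLP) principle [1, Chapter 2]. We also use the identity $\sup_{h\sim f}\int hF=\int f^*F^*$ [1, Chapter 2, Theorem 2.7].

Let $B=\{k\in\mathcal D:\|k\|_{X'}\le1\}$. The function $Hf$ is nonincreasing, and $\int kHf=\int fRk$. Hence
$$\|Hf\|_X=\sup_{k\in B}\int fRk,\qquad \varrho_X(f)=\sup_{k\in B}\int f^*(Rk)^*.\tag{3}$$
So $\varrho_X$ is a supremum of Lorentz norms. It is an r.i. norm as soon as $\varrho_X(\chi_{(0,t_0)})<\infty$.

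Write $g_c=\chi_{(0,\mu(c))}$ for $c\in I$. By [11, Propositions 3.2 and 3.4], a space $Z$ has an optimal target $X$ if and only if $Rg_{t_0}\in Z'$. In that case, up to equivalence of norms,
$$\|g\|_{X'}=\|Rg^*\|_{Z'}.\tag{4}$$

Weighted means of a nonincreasing function over $(0,t)$ are nonincreasing in $t$. Therefore, for $k\in\mathcal D$,
$$Rk/v\ \text{ is nondecreasing},\qquad Rk/w\ \text{ and }\ PRk/W\ \text{ are nonincreasing}.\tag{5}$$
Also, $w$ and $W$ are bounded above and away from zero on $[a,b]\cap I$ whenever $0<a<b<\infty$.

Call $F\ge0$ *regular*, with constant $D\geq1$, if $F(s)\le DF(r)$ whenever $s/2\le r\le s$. For $k\in\mathcal D$ the functions $v$ and $Gk/A$ are nonincreasing. As $A$ is doubling, $Rk$ is regular.

The next lemma is an elementary version of estimates in [7] and [4, Section 9].

**Lemma 6.** *If $F$ is regular, then*
$$F\le2D\,PF,\qquad F^*\le\overline F\le DF^*(\cdot/3),\qquad \overline F\prec3DF,\qquad F^{**}\le3D\,\overline{PF}.$$

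*Proof.* We have $F\ge F(s)/D$ on $[s/2,s]$. This gives the first inequality, and also $F(s)\le DF^*(t/3)$ for $s\ge t$. Since $\{F>\overline F(t)\}\subset(0,t)$, we have $F^*\le\overline F$. The third assertion follows from the second by integration. Finally, $F^{**}\le PF+\overline F\le(1+2D)\overline{PF}$. ∎

In particular $w\le2DW$, so (2) holds whenever $v$ is averaging.

**Lemma 7.** *Let $a\in\mathcal D$ be positive with $Ga$ finite. Let $\Phi$ be nondecreasing with $\Phi(0+)=0$, and suppose that*
$$\Phi^\sharp(t)=Ga(t)\sup_{s\ge t}\frac{\Phi(s)}{Ga(s)}$$
*is finite. Let $\phi$ be the least concave function with $\phi\circ Ga\ge\Phi$, and put $h(x)=\phi'(\int_0^xau)$. Then $h\in\mathcal D$ and $\Phi\le G(ah)\le2\Phi^\sharp$.*

*Proof.* For each $t$, the affine function $y\mapsto\Phi^\sharp(t)(1+y/Ga(t))$ is a competitor for $\phi$. Hence $\phi\circ Ga\le2\Phi^\sharp$. For $t<\delta$,
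$$\Phi^\sharp(t)\le\max\{\Phi(\delta),\ Ga(t)\Phi^\sharp(\delta)/Ga(\delta)\},$$
so $\phi(0+)=0$. The least concave majorant of a nondecreasing function is nondecreasing. Thus $h\in\mathcal D$ and $G(ah)=\phi\circ Ga$. ∎

## 3. Tame operators

In this section $H$ is tame.

**Lemma 8.** *There is a positive $\theta\in\mathcal D$ with $R\theta\approx\sigma$. Moreover, $P\sigma\approx W$ on falling intervals and $P\sigma\approx1$ on rising ones. In particular, $P\sigma$ is almost decreasing on $I$.*

*Proof.* We first show that $w\approx W$ on a rising interval $J_i$. Choose $C\geq1$ with $W(s)\le CW(t)$ for $s\le t$ in $J_i$. If $t,2Ct\in J_i$, then $\int_0^tw\le\frac12\int_0^{2Ct}w$. By regularity,
$$tW(t)\le\int_t^{2Ct}w\lesssim tw(t).$$
For the remaining $t\in J_i$ we have $w\approx1\approx W$. The reverse inequality is in Lemma 6.

It follows that $\sigma/w$ is almost decreasing on each $J_i$, and hence on $I$. The function $\Phi=\sigma/v$ equals $A$ or $w(t_0)/v$ on each $J_i$. So it is nondecreasing, $\Phi(0+)=0$, and $\Phi/A=\sigma/w$. Lemma 7 with $a=1$ gives $h\in\mathcal D$ with $Gh\approx\Phi$. Since $G(e^{-x})\lesssim\min\{A,1\}\lesssim\Phi$, the function $\theta=h+e^{-x}$ works.

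The formulas for $P\sigma$ follow from the definition of $\sigma$, because $\int_0^{t_0}\sigma$ and $\int_0^{t_0}w$ are positive and finite. ∎

**Lemma 9.** *The following hold uniformly for $g,h\in\mathcal D$ and $f\ge0$.*

*(a) $\int\theta h\,Hf\lesssim\int\theta h\,Hf^*$.*

*(b) $Rg\le RTg\lesssim\overline{Rg}+\overline{Rg}(t_0)\,\overline{Rg_{t_0}}$.*

*Proof.* (a) Put $k=\theta h$. The ratio $Rk/R\theta$ is a weighted mean of $h$, so it is nonincreasing. Hence $PRk/PR\theta$ is nonincreasing too. By Lemma 8, $PRk$ is almost decreasing, uniformly in $h$. Lemma 6 now gives $(Rk)^{**}\lesssim PRk$. By the Hardy–Littlewood inequality and Hardy's lemma,
$$\int fRk\le\int f^*(Rk)^*\lesssim\int f^*Rk.$$

(b) By Lemma 7 with $a=\theta$ and $\Phi=Gg$, it suffices to bound
$$q(t,s)=\sigma(t)Rg(s)/\sigma(s),\qquad s\ge t.$$
If $t,s$ lie in the same falling interval, then $q(t,s)\le Rg(t)$ by (5). If they lie in the same rising interval, then $q(t,s)=Rg(s)$. If $t<t_0<s$, then
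$$q(t,s)=\frac{\sigma(t)}{w(t_0)}\,q(t_0,s)\le\frac{\sigma(t)}{w(t_0)}\,\overline{Rg}(t_0).$$
Finally, $\sigma\le\overline{Rg_{t_0}}$ on $J_0$, because $Rg_{t_0}=w$ there. ∎

## 4. Proof of Theorem 1

The next lemma turns a dual inequality into a pointwise one. It separates in finite dimensions, so no compactness of $B$ is needed.

**Lemma 10.** *Let $\mathcal F$ be a convex set of functions $F\geq0$ such that each $F/v$ is nondecreasing and $\sup_{F\in\mathcal F}\int_0^tF<\infty$ for $t\in I$. Let $g\in\mathcal D$ be nonzero, bounded, and zero on $(\mu(\tau),L)$ for some $\tau\in I$. Suppose that*
$$\int fRg\le\sup_{F\in\mathcal F}\int fF\qquad(f\in\mathcal D).$$
*Then for each $t_1\in(0,\tau)$ there is $F\in\mathcal F$ with $PRg\le4PF$ on $[t_1,L)$.*

*Proof.* Put $\Psi(t)=\int_0^tRg$ and $\kappa=\sup_{F\in\mathcal F}\int_0^\tau F$. Choose $t_1<\dots<t_N$ in $I$ with $t_N>\tau$ and $\Psi(t_{i+1})\le2\Psi(t_i)$. Take $t_N$ so large that $\Psi(L-)\le2\Psi(t_N)$ if $\Psi$ is bounded, and $\Psi(t_N)\ge4\kappa$ otherwise.

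The point $(\Psi(t_i))_i$ lies in the closure of the convex set
$$\Big\{y\in\mathbb R^N:\ \text{for some }F\in\mathcal F,\ \ y_i\le\int_0^{t_i}F\ \text{ for all }i\Big\}.$$
Otherwise a vector $(\lambda_i)$ would strictly separate them. All $\lambda_i$ would be nonnegative, and $f=\sum\lambda_i\chi_{(0,t_i)}$ would violate the hypothesis.

Since $\Psi(t_i)>0$, some $F\in\mathcal F$ satisfies $\Psi(t_i)\le2\int_0^{t_i}F$ for all $i$. This proves the claim on $[t_1,t_N]$, and on $[t_1,L)$ if $\Psi$ is bounded. If $\Psi$ is unbounded, then
$$\int_\tau^{t_N}F\ge\tfrac12\Psi(t_N)-\kappa\ge\tfrac14\int_\tau^{t_N}Rg.$$
On $[\tau,L)$ the function $Rg$ is a multiple of $v$, so $F/Rg$ is nondecreasing there. Hence $F\ge Rg/4$ on $[t_N,L)$, and the claim follows. ∎

We also need two finiteness statements:
$$\mathrm{(K)}\implies\kappa_0:=\sup_{k\in B}(Rk)^{**}(t_0)<\infty,\qquad \mathrm{(M)}\implies H\chi_{(0,t_0)}\in X.\tag{6}$$
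If $\kappa_0=\infty$, a suitable sum $k=\sum2^{-n}k_n\in B$ has $(Rk)^{**}(t_0)=\infty$, and so $(Rk)^{**}\equiv\infty$. Then (K) bounds the norms of all $g\in\mathcal D$, which is absurd. The second implication is proved in the same way, using (3) and the fact that $PRk(t_0)=\infty$ forces $PRk\equiv\infty$.

### Part (a)

By (4) and the HLP principle, (O) implies (KΣ), which contains (K). If $PRg\le PRk$, then Lemma 6 gives $(Rg)^{**}\le3D\overline{PRk}\le3D(Rk)^{**}$. So (K) implies (M).

Now assume either (KΣ), or both (M) and (S). By (6) or by (S), $\varrho_X$ is the norm of an r.i. space $Z$. Duality gives $\|Rg\|_{Z'}\le\|g\|_{X'}$. By (4) and the Fatou property, (O) follows once we bound $\|g\|_{X'}$ uniformly over nonzero finite sums $g=\sum c_i\chi_{(0,x_i)}$ with $c_i>0$, $x_i\in I$ and $\|Rg\|_{Z'}\le1$.

Such a function satisfies $\int fRg\le\varrho_X(f)$ for all $f\geq0$. Below, $t_1$ is always so small that $g$ is constant on $(0,\mu(t_1)]$. Then $PRg=g(0+)W$ on $(0,t_1]$. So by (5), for $k\in\mathcal D$,
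$$PRg(t_1)\le PRk(t_1)\implies PRg\le PRk\ \text{ on }(0,t_1].\tag{7}$$

*Assume (M) and (S).* Let $C$ be the constant in (S). By (3), Lemma 10 applies to $\mathcal F=\{CRk:k\in B\}$. Together with (7), it gives $k\in B$ with $PRg\le4C\,PRk$ on $I$. Now (M) bounds $\|g\|_{X'}$.

*Assume (KΣ).* Let $\mathcal F$ be the convex hull of $\{\overline{Rk}:k\in B\}$. Each $\overline{Rk}/v$ is nondecreasing, because
$$\overline{Rk}(t)/v(t)=\sup_{s\in I}Gk(s)\min\{1,v(s)/v(t)\}.$$
By (3) and Lemmas 6 and 10, for each small $t_1$ there are finitely many $k_j\in\mathcal D$ with $\sum\|k_j\|_{X'}\le1$ and
$$PRg\le12D\sum_j(Rk_j)^{**}\quad\text{on }[t_1,L).\tag{8}$$
We choose $t_1$ so that (8) extends to $I$ with a larger constant.

If $W$ is bounded near $0$, choose $t_1$ with $W\le2W(t_1)$ on $(0,t_1)$. The right side of (8) is nonincreasing, so (8) holds on $I$ with constant $24D$.

If $W$ is unbounded near $0$, choose $t_1<t_0$ with
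$$W(t_1)=\max_{[t_1,t_0]}W,\qquad PRg(t_1)=g(0+)W(t_1)\ge72D^2\kappa_0.$$
By (5), $PRk_j\le PRk_j(t_1)$ on $[t_1,t_0]$. On $J_1$ we have $PRk_j\le\kappa_0\|k_j\|_{X'}$. So (8) and Lemma 6 give
$$PRg(t_1)\le36D^2\Big(\sum_jPRk_j(t_1)+\kappa_0\Big).$$
Absorb the last term into the left side and apply (7). Then (8) holds on $I$ with constant $72D^2$.

In both cases Lemma 6 gives $(Rg)^{**}\le216D^3\sum_j(Rk_j)^{**}$, and (KΣ) bounds $\|g\|_{X'}$.

### Part (b)

We already know that (O) ⇒ (K) ⇒ (M), and that (M) and (S) imply (O).

Assume (K) and let $g\in B$. By (6) and Lemma 6, $\overline{Rg}(t_0)\le3D\kappa_0$. Lemmas 9(b) and 6 give
$$RTg\lesssim\overline{R(g+g_{t_0})}\prec3D\,R(g+g_{t_0}).$$
So (K) implies (T).

Assume (M) and (T). By (3) and Lemma 9,
$$\|Hf\|_X\le\sup_{g\in B}\int Tg\,Hf\lesssim\sup_{g\in B}\int Tg\,Hf^*\lesssim\|Hf^*\|_X.$$
Together with (6), this is (S). ∎

## 5. Proof of Theorem 2

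The following fact is classical. We include its reduction to Calderón's theorem, which works for every $L$.

**Lemma 11.** *Let $a\in\mathcal D$ be positive and integrable near $0$. An r.i. space $Y$ belongs to $\operatorname{Int}(\Lambda_a,L^\infty)$ if and only if*
$$\int_0^xf_1^*a\le\int_0^xf_2^*a\ \text{ for all }x\in I\quad\implies\quad\|f_1\|_Y\le C\|f_2\|_Y.\tag{9}$$

*Proof.* Put $\alpha(x)=\int_0^xa$. Truncating $f$ at height $f^*(x)$ gives the standard formula $K(\alpha(x),f;\Lambda_a,L^\infty)=\int_0^xf^*a$.

Assume (9). These integrals are then finite for $f\in Y$, since otherwise (9) would bound all norms. So $Y\subset\Lambda_a+L^\infty$. Taking for $f_2$ a multiple of $\chi_{(0,t_0)}$ gives $\Lambda_a\cap L^\infty\subset Y$. The formula for $K$ now shows that $Y$ is an interpolation space.

Conversely, let $Y$ be an interpolation space, and let $f_1$ and $f_2\in Y$ satisfy the hypothesis of (9). Calderón's theorem [3] on $(I,a\,dx)$ gives a linear contraction $Q$ of both $L^1(a\,dx)$ and $L^\infty$ with $Qf_2^*=f_1^*$.

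For the integers $j$ with $2^j<\alpha(L-)$, define $x_j$ by $\alpha(x_j)=2^j$. If there is a last such $j$, put $x_{j+1}=L$. Let
$$Ef=\sum_j\chi_{[x_j,x_{j+1})}\,2^{1-j}\int_{x_{j-1}}^{x_j}fa.$$
Then $\|Ef\|_\infty\le\|f\|_\infty$ and $\|Ef\|_{\Lambda_a}\le4\|f\|_{L^1(a\,dx)}$. Also $Ef\ge f$ for $f\in\mathcal D$.

Since $\|f\|_{L^1(a\,dx)}\le\|f\|_{\Lambda_a}$, the operator $EQ$ has norm at most $4$ on both $\Lambda_a$ and $L^\infty$. Its norm on $Y$ is therefore bounded independently of $Q$ [1, Chapter 3, Proposition 1.11]. As $EQf_2^*\ge f_1^*$, (9) follows. ∎

*Proof of Theorem 2.* For $g\in\mathcal D$, (5) gives
$$\frac{Gg(t)}{A(t)}\int_0^tw\le\int_0^tRg\le V(t)\,Gg(t).$$
By (2), $\int_0^tRg\approx V(t)Gg(t)$. So (M) is exactly (9) for $a=u$ and $Y=X'$. Part (a) now follows from Theorem 1(b).

Let $u\approx1$. Then (M) holds for every $X$ by the HLP principle. So (O), (S) and (T) are equivalent.

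Assume (T), and let $f_1,f_2$ satisfy the hypothesis of (9) with $a=\theta$. For $g\in B$ we have $Gg\le GTg$, hence $g\prec CTg$. Also $Tg/\theta\in\mathcal D$. Two applications of Hardy's lemma give
$$\int f_1^*g\lesssim\int f_1^*\,Tg\le\int f_2^*\,Tg\lesssim\|f_2\|_X.$$
By Lemma 11, $X\in\operatorname{Int}(\Lambda_\theta,L^\infty)$.

Conversely, let $X\in\operatorname{Int}(\Lambda_\theta,L^\infty)$. Lemma 9(a) with $h=\chi_{(0,x)}$ and Lemma 11 give $\|Hf\|_X\lesssim\|Hf^*\|_X$. By (2), $V$ is finite. So $H\chi_{(0,t_0)}$ is bounded with bounded support, and it belongs to $X$. Thus (S) holds. ∎

## 6. Proof of Theorem 3

Sufficiency follows from Theorems 1 and 2. We prove necessity.

### Part (a)

Define
$$\psi(t)=\max\{W(s):\min(t,t_0)\le s\le t_0\},\qquad \|F\|_Y=\sup_{t\in I}\frac{F^{**}(t)}{\psi(t)},\qquad N(c)=\sup_{a\le c}\frac{W(a)}{\psi(a)}.$$
The function $\psi$ is nonincreasing and bounded below by $W(t_0)$, so $Y$ is an r.i. space. If $\psi$ is unbounded, then $W=\psi$ at points arbitrarily close to $0$, and so $N=1$ on $J_0$.

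We have $Rg_c=w$ on $(0,c]$, and $Rg_c\le w(c)\le2DW(c)$ on $(c,L)$. By Lemma 6,
$$(Rg_c)^{**}(t)\lesssim\max\{W(s):\min(t,c)\le s\le c\}.\tag{10}$$
In particular $Rg_{t_0}\in Y$. By (4), the formula $\|g\|_{X'}=\|Rg^*\|_Y$ defines an optimal target $X$. We show that (S) for this single space forces $H$ to be tame.

First,
$$\|g_c\|_{X'}\lesssim N(c)\qquad(c\in I).\tag{11}$$
Indeed, (10) gives $\|g_c\|_{X'}\lesssim N(c)\psi(c)/\psi(t_0)$. This suffices if $\psi$ is bounded or $c\ge t_0$. In the remaining case, $N(c)=1$ and $g_c\le g_{t_0}$.

For $k\in B$ and $a\le b$, (5) gives
$$PRk(b)/W(b)\le PRk(a)/W(a)\le\psi(a)/W(a).$$
By (3), $\|H\chi_{(0,b)}\|_X\le bW(b)/N(b)$. On the other hand, for $c\ge b$, (3) and (11) give
$$\varrho_X(\chi_{(0,b)})\ge\frac{b\,(Rg_c)^{**}(c)}{\|g_c\|_{X'}}\gtrsim\frac{bW(c)}{N(c)}.$$
So (S) implies that $W/N$ is almost decreasing on $I$. If $\psi$ is unbounded, this says that $W$ is almost decreasing on $J_0$.

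It remains to treat $J=J_1$, and $J=J_0$ when $\psi$ is bounded. In these cases $N\approx m$ on $J$, where $m(c)=\sup\{W(a):a\in J,\ a\le c\}$.

If $b\in J$ and $m(b)<\sup_Jm$, then by continuity some $c>b$ in $J$ has $W(c)=m(c)$. Hence $W(b)\gtrsim m(b)$. So $W\approx m$ is almost increasing on the initial segment $\{m<\sup_Jm\}$. On the rest of $J$ the function $m$ is constant, so $W$ is almost decreasing there.

One of these two segments contains a neighbourhood of the endpoint of $I$ adjacent to $J$. On the other, $W\approx1$. Thus $W$ is almost increasing or almost decreasing on $J$, and $H$ is tame.

### Part (b)

By part (a), $H$ is tame. By Theorem 1(a), every space satisfying (S) satisfies (M). Put
$$e_a=\frac{\theta\,g_a}{\Theta(a)},\qquad e=e_{t_0},\qquad [k]=\int_0^{t_0}Rk.$$
Then $Ge_a=\min\{1,\Theta/\Theta(a)\}$. Let $\mathcal P$ be the set of finite positive linear combinations of the functions $e_a$.

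**Step 1: a uniform inequality.** We claim that there is $C$ such that, for $g\in\mathcal D$ and $k\in\mathcal P$,
$$PRg\le PRk\quad\implies\quad Pg\le C\,(Pk+[k]Pe).\tag{12}$$

We use two observations. Each $k\in\mathcal P$ satisfies $Pk\le C_kPe$ for some $C_k$. Also, for each $x$ there is $c(x)$ such that $Pk(x)\le c(x)[k]$ for all $k\in\mathcal D$. The latter holds because $[k]\ge\frac12t_0v(t_0)Gk(t_0/2)$ and $\int_0^xk$ is concave in $x$.

Suppose that (12) fails. We construct $f_n\in\mathcal D$, $k_n\in\mathcal P$ and $x_n\in I$ inductively. Choose $0<\delta_n\le2^{-n}$ with
$$c(x_m)\delta_n\le2^{-n}Pk_m(x_m)\qquad(m<n).$$
Choose $C_n\ge1$ with $\sum_{m<n}Pk_m\le C_n\delta_nPe$. By homogeneity we can then choose $f_n,k_n,x_n$ with $[k_n]=\delta_n$, $PRf_n\le PRk_n$ and
$$Pf_n(x_n)>nC_n\big(Pk_n(x_n)+\delta_nPe(x_n)\big).$$

Let $k=\sum k_n$. Then $[k]\le1$, $k/\theta\in\mathcal D$, and
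$$Pk(x_n)\le C_n\delta_nPe(x_n)+2Pk_n(x_n)\le\tfrac2nPf_n(x_n).$$
The space $X=\Lambda_k$ satisfies (S), by Lemma 9(a) and because $\|H\chi_{(0,t_0)}\|_X=[k]$. However, $PRf_n\le PRk$ and $\|k\|_{X'}\le1$, while
$$\|f_n\|_{X'}\ge Pf_n(x_n)/Pk(x_n)\ge n/2.$$
This contradicts (M) and proves (12). By Hardy's lemma, the conclusion of (12) also holds with $G$ in place of $P$.

**Step 2: condition (2).** Let $\lambda>1$. Consider points $r<b<d$ with $\Theta(d)=\lambda\Theta(b)=\lambda^2\Theta(r)$. Call such a triple *bad* if
$$V(r)>\beta:=\lambda\int_r^dv.$$

Take a bad triple. The function $a\mapsto\int_0^rRe_a$ is continuous, and it increases to $V(r)$ as $a\downarrow0$. Let $a$ be the largest point of $(0,r]$ at which it is at least $\beta$. Put $k=2\lambda^{-1}e_a+e_d$. We have
$$Re_b\le\lambda^{-1}Re_a\ \text{ on }(0,r],\qquad \int_r^dRe_b\le\lambda^{-1}\int_0^rRe_a,\qquad Re_b=Re_d\ \text{ on }[d,L).$$
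Hence $PRe_b\le PRk$. Since $Ge_b(b)=1$ and $Gk(b)=3/\lambda$, Step 1 gives
$$1\le3C/\lambda+C[k]\,Ge(b).\tag{13}$$

Suppose first that $V\equiv\infty$, so that every triple is bad. Fix $\lambda>\max\{1,6C\}$ and let $b\to0$. Eventually $d\le t_0$. By the choice of $a$, we have $[e_a]\le[e_r]+\beta$. Also
$$\beta\le\lambda[e_r],\qquad [e_r]\le\lambda[e_b],\qquad [e_d]\le[e_b].$$
Therefore, by dominated convergence,
$$[k]\,Ge(b)\le C_\lambda[e_b]\,Ge(b)=\frac{C_\lambda}{\Theta(t_0)}\int_0^{t_0}v\min\{\Theta,\Theta(b)\}\longrightarrow0.$$
This contradicts (13). So $V$ is finite.

Now for any bad triple, $[e_a]Ge(b)\le V(t_0)$ and
$$[e_d]\,Ge(b)\le V(t_0)\frac{\Theta(t_0)}{\Theta(d)}\cdot\frac{\Theta(b)}{\Theta(t_0)}=\frac{V(t_0)}\lambda.$$
So (13) gives $\lambda\le3C(1+V(t_0))$. Fix a larger $\lambda>1$. Then no triple is bad.

Given $t\in I$, take the triple with $d=t$. We get $V(t)\le(1+\lambda)\int_r^tv$, and so
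$$V(t)\Theta(t)\le(1+\lambda)\lambda^2\int_0^tv\Theta.$$
Since $v\Theta\approx\sigma$, this reads $V\sigma/v\lesssim tP\sigma$. On a falling interval it is (2), by Lemma 8. On a rising interval it says $V\lesssim tv$, whence $AV\lesssim tw\le2D\,tW$. So (2) holds on $I$.

**Step 3: $u\approx1$.** Let $\mu(a)\le x$ and $g=\chi_{(0,x)}/U(x)$. Since $\Theta/A$ is nonincreasing, $Gg\le Ge_a$. Also $\int e_a\le1/u(\mu(a))$ and $[e_a]\le V(t_0)$. So (12) gives
$$\frac{x}{U(x)}\le\frac C{u(\mu(a))}+CV(t_0)\int_0^xe.$$
Taking $a=t_0$ shows that $x/U(x)$ is bounded for $x\geq\mu(t_0)$. Hence $u(L-)>0$ also when $L=\infty$.

If $u(0+)=\infty$, let $a\to0$. Chebyshev's integral inequality then gives
$$1\le CV(t_0)\frac{U(x)}x\int_0^xe\le CV(t_0)\int_0^xeu.$$
The right side tends to $0$ with $x$, a contradiction. Thus $u\approx1$. ∎

## 7. Iteration

### Proof of Theorem 4

**Step 1: a pointwise formula.** Let $F=R_1g$ with $g\in\mathcal D$. This function is regular. Put $\mathcal EF=w_2\cdot(\overline F\circ\mu_2)$. Regularity gives
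$$\sup_{[y,x]}F\le\frac D{\log2}\int_{y/2}^xF(r)\,\frac{dr}r.$$
By Fubini's theorem, and since $u_2$ is nonincreasing and averaging,
$$\int_0^xu_2(y)\sup_{[y,x]}F\,dy\lesssim\int_0^xF(r)\frac{U_2(r)}r\,dr\lesssim\int_0^xFu_2.$$
In particular,
$$w_2\cdot(F\circ\mu_2)\lesssim R_2F.\tag{14}$$
Since $F^*(y)\le\sup_{[y,x]}F+\overline F(x)$ for $y<x$, we also get $R_2(F^*)\lesssim R_2F+\mathcal EF$.

Conversely, $R_2F\le R_2(F^*)$ by the Hardy–Littlewood inequality. By Lemma 6,
$$U_2(x)\overline F(x)\le3D\,U_2(x/3)F^*(x/3)\le3D\int_0^xF^*u_2.$$
Therefore
$$R_2(F^*)\approx R_2F+\mathcal EF.\tag{15}$$

By the HLP principle, and by testing with the r.i. norms $f\mapsto f^{**}(t)$, statement (i) is equivalent to
$$R_2(F^*)\prec C\,R_2F\tag{16}$$
for all such $F$. By (15), this is equivalent, function by function, to $\mathcal EF\prec C'R_2F$.

The function $F_b=R_1\chi_{(0,\mu_1(b))}$ equals $w_1$ on $(0,b]$ and is nonincreasing on $[b,L)$. So (14) gives $\Omega_b\le\mathcal EF_b\le\Omega_b+CR_2F_b$. Thus (iii) is (16) restricted to the functions $F_b$. In particular, (i) implies (iii).

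**Step 2: (iii) implies (i).** We first record that, for finitely many nonnegative functions,
$$p_j\prec q_j\ \text{ for all }j\quad\implies\quad\max_jp_j\prec\sum_jq_j.\tag{17}$$
Indeed, $p\prec q$ is equivalent to $\int(p-\lambda)_+\le\int(q-\lambda)_+$ for all $\lambda\ge0$. Moreover,
$$(\max_jp_j-\lambda)_+\le\sum_j(p_j-\lambda)_+,\qquad \sum_j(q_j-\lambda)_+\le\Big(\sum_jq_j-\lambda\Big)_+.$$

By monotone convergence, it suffices to prove (16) for finite sums $g=\sum c_i\chi_{(0,x_i)}$ with $c_i>0$ and $x_i\in I$. Then $F=v_1\,\phi\circ A_1$, where
$$\phi(y)=\sum_i c_i\min\{y,U_1(x_i)\},\qquad y>0.$$

We use the standard discretization of concave functions (cf. [2, Section 3.2]). Choose $y_1$ such that $\phi$ is linear on $(0,y_1]$. Given $y_j$, let $y_{j+1}$ be the least $y$ with
$$\phi(y)\ge2\phi(y_j)\quad\text{and}\quad\frac{\phi(y)}y\le\frac{\phi(y_j)}{2y_j}.$$
The process stops after finitely many steps, when $\sup\phi<2\phi(y_j)$.

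Put $\phi_j(y)=\phi(y_j)\min\{1,y/y_j\}$. At $y_{j+1}$ one of the two defining inequalities is an equality. Accordingly, $\phi\le2\phi_j$ or $\phi\le2\phi_{j+1}$ on $[y_j,y_{j+1}]$. It follows that $\phi\le2\max_j\phi_j$ on $(0,\infty)$. Summing geometric series over $y_j\le y$ and over $y_j>y$ gives $\sum_j\phi_j\le4\phi$.

Each function $F^{(j)}=v_1\,\phi_j\circ A_1$ is a multiple of some $F_b$, or of the increasing limit $w_1=\lim_{b\uparrow L}F_b$. By (iii), $\mathcal EF^{(j)}\prec CR_2F^{(j)}$. Now (17) gives
$$\mathcal EF\le2\max_j\mathcal EF^{(j)}\prec2C\sum_jR_2F^{(j)}\le8C\,R_2F.$$
This proves (i).

**Step 3: statement (ii).** Since $H_2k$ is nonincreasing, (3) and duality show that the two sides of (ii) are
$$\sup_{g\in B}\int f^*\,\big(R_2((R_1g)^*)\big)^*\qquad\text{and}\qquad\sup_{g\in B}\int f^*\,(R_2R_1g)^*.\tag{18}$$
So (16) and Hardy's lemma give (ii).

Conversely, take $g=\chi_{(0,\mu_1(b))}$ and $X=\Lambda_g$. Then $\|H_1h\|_X=\int hR_1g$, so (18) holds with $\{g\}$ in place of $B$. Taking $f=\chi_{(0,t)}$ in (ii) gives (16) for $F_b$, which is (iii). ∎

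### Proof of Corollary 5

(a) Each of the three conditions implies
$$w_2(t)\,w_1(\mu_2(s))\lesssim w_2(t)\,w_1(\mu_2(t))+w_2(s)\,w_1(\mu_2(s))\qquad(t\le s).$$
Let $F=R_1g$ with $g\in\mathcal D$. Since $F/w_1$ is nonincreasing, the same inequality holds with $F$ in place of $w_1$. By (14), $\mathcal EF\lesssim\overline{R_2F}$.

Next, $\int_0^xFu_2\le2D\int_0^{x/2}Fu_2$. With the assumptions on $\mu_2$ and $v_2$, this shows that $R_2F$ is regular, uniformly in $g$. Lemma 6 gives $\mathcal EF\prec CR_2F$, which is (i).

(b) We have $w_1\approx t^p$ and $w_2\approx t^q$, where $p=\alpha_1\beta_1+\gamma_1-1$ and $q=\alpha_2\beta_2+\gamma_2-1>-1$. If $p\le0$ or $q\ge0$, part (a) applies.

Let $p>0>q$ and fix $b$. Then $\Omega_b\approx t^q$ near $0$. Since $F_b\lesssim\min\{t^p,1\}$, we have $R_2F_b\lesssim t^q\min\{t^{\alpha_2p},1\}$. Hence $(R_2F_b)^{**}(t)=o(t^q)$ as $t\to0$, and (iii) fails.

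(c) Take
$$L=1,\quad u_1=u_2=1,\quad v_1=v_2=t^{-1/2},\quad\nu_1(t)=t,\quad\nu_2(t)=t^4,\quad X=L^1.$$
All hypotheses of [11, Proposition 3.28] hold except the boundedness of the supremum operator on $X'=L^\infty$. That operator sends $1$ to $t^{-1/2}$.

Here $R_11=t^{1/2}$. Hence $R_2((R_11)^*)\approx t^{-1/4}$ and $R_2R_11=\frac23t^{-1/8}$. By (18) with $g=1$, the two sides of (ii) are equivalent to
$$\int_0^1f^*(t)\,t^{-1/4}\,dt\qquad\text{and}\qquad\int_0^1f^*(t)\,t^{-1/8}\,dt.$$
These are the inequivalent norms of $L^{4/3,1}$ and $L^{8/7,1}$. In [11] the right side is written with the single operator $f\mapsto\int_{x^4}^1f(t)t^{-3/8}\,dt$, which also gives the second norm. So the inequality in question fails.

Now change $\nu_2$ to the identity. The supremum operator is unchanged, but $w_2=t^{1/2}$ is increasing. By (a), the inequality holds for every $X$, including $L^1$. ∎

## 8. Examples

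Let $L=1$ and $u\equiv1$. Unless stated otherwise, $\nu=\mathrm{id}$.

**Copson and Gaussian weights.** For $v=1/t$ and for $v=1/(t\sqrt{\log(2/t)})$, the function $w$ is nondecreasing. So Theorem 1(b) characterizes the optimal targets. Condition (2) fails, so by Theorem 3 property (M) cannot be omitted.

For $v=1/t$ we may take $\theta=1$, and then $T$ is the identity. Thus $X$ is an optimal target of the Copson operator if and only if $Pg^{**}\le Pk^{**}$ implies $\|g\|_{X'}\lesssim\|k\|_{X'}$.

**The supremum operator must be replaced.** Let $v=\log(e/t)$, so that $\xi=1/(t\log^2(e/t))$. Theorem 2(b) applies and shows that $L^\infty$ is an optimal target. But $\|T_{1/\xi}\chi_{(0,a)}\|_1\ge a\log(e/a)$, so $T_{1/\xi}$ is unbounded on $L^1$.

**Condition (2) without averaging.** Let $\ell=\log(e^2/t)$, $v=1/(t\ell^2)$ and $\mu=2/\ell$. Then $v$ is not averaging, but $AV=2\ell^{-2}=2\int_0^tw$. Also $W=v$ is nonincreasing, so we may take $\theta=1$. By Theorem 2(b), every r.i. space is an optimal target.

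**An operator that is not tame.** Let $\ell=\log(e/t)$ and $v=t^{-1}\exp(\frac14\ell\sin\log\ell)$. Then $|tw'/w|\le\frac12$. So $v$ is nonincreasing and averaging, and $W\approx w$. As $t\to0$, $w$ has lower limit $0$ and upper limit $\infty$. By Theorem 3(a), some optimal target fails (S).
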